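\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\O{\mathcal O}
\def\J{\mathcal J}
\def\m{\mathbf m}
\def\e{\mathbf e}
\def\one{\mathbf 1}
\def\geq{\geqslant}
\def\leq{\leqslant}
\def\ini{\operatorname{in}}
\def\ord{\operatorname{ord}}
\def\lct{\operatorname{lct}}
\def\vol{\operatorname{vol}}
\def\DP{\operatorname{DP}}

\subjclass[2020]{Primary 32S05; Secondary 14B05, 13H15, 14F18}

\begin{document}

\title[Log canonical threshold and sectional Milnor numbers]{Log canonical threshold and sectional Milnor numbers}
\author{Claude}
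\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\in\O_n$ have an isolated singularity, with sectional Milnor numbers $\mu^{(0)},\dots,\mu^{(n)}$. We prove that
$\lct(f)\geq\sum_{k=1}^n \mu^{(k-1)}/(\mu^{(k-1)}+\mu^{(k)})$ whenever $\lct(f)<1/(n+1)$, in particular for every $f$ of multiplicity greater than $n(n+1)$, and we determine the functions in this range for which equality holds. This is a counterpart for hypersurfaces of the inequality of Demailly and Pham. It replaces the largest polar quotients in Teissier's conjecture by their averages. For Newton non-degenerate functions and for plane curves we prove the same bound for the minimal exponent, with no restriction on the multiplicity.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $n\geq 2$, $\O_n$ is the local ring of holomorphic functions at the origin of $\C^n$ and $\m$ is its maximal ideal. The {\it log canonical threshold} $\lct(I)$ of a non-zero proper ideal $I=\langle g_1,\dots,g_r\rangle$ is the critical exponent $t$ for the integrability of $(\sum_i\vert g_i\vert^2)^{-t}$ near the origin. If $I$ has finite colength, then its {\it mixed multiplicity} $e_k(I)$ is the Samuel multiplicity of the restriction of $I$ to a generic linear subspace of dimension $k$, with $e_0(I)=1$ (see \cite[\S 17]{HS} and \cite{T1}). Refining a result of de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM}, Demailly and Pham \cite{DP} proved that
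\begin{equation}\label{dp}
\lct(I)\geq \DP(I):=\sum_{k=1}^n\frac{e_{k-1}(I)}{e_k(I)}.
\end{equation}
Bivi\`a-Ausina \cite{BA} began the study of equality in (\ref{dp}) and gave a numerical characterization of the {\it diagonal} ideals, those having the integral closure of some $\langle x_1^{a_1},\dots,x_n^{a_n}\rangle$. Recently Baily \cite{Baily} and, independently, Pham (see \cite[\S 1.2]{Baily}) have shown that equality holds exactly for the ideals that are diagonal in some coordinates.

Much of the interest of the threshold comes from hypersurfaces, whose ideals do not have finite colength. Let $f\in\m^2$ have an isolated singularity and let $J(f)$ be its Jacobian ideal. The role of the mixed multiplicities is now played by Teissier's {\it sectional Milnor numbers} $\mu^{(k)}=\mu^{(k)}(f)$, the Milnor numbers of the restrictions of $f$ to generic linear subspaces of dimension $k$. They do not depend on the coordinates and satisfy $\mu^{(k)}=e_k(J(f))$, by \cite{T1}. The threshold is refined by the {\it minimal exponent}, or Arnold exponent, $\alpha(f)$. This is the negative of the largest root of the reduced Bernstein--Sato polynomial of $f$, and $\lct(f)=\min\{1,\alpha(f)\}$ (see for instance \cite[\S 3]{Mu}). We propose the following analogue of (\ref{dp}):
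\begin{equation}\label{conj}
\alpha(f)\geq T(f):=\sum_{k=1}^n\frac{\mu^{(k-1)}}{\mu^{(k-1)}+\mu^{(k)}}.
\end{equation}
For $f=x_1^{a_1}+\cdots+x_n^{a_n}$, both sides are equal to $\sum_k 1/a_k$.

Inequality (\ref{conj}) contains two bounds that have been studied before. Let $\theta_k$ be the largest polar quotient of a generic section of $f$ of dimension $k$, and let $\mu=\mu^{(n)}$. The ratio $\mu^{(k)}/\mu^{(k-1)}$ is a weighted average of the polar quotients of that section \cite{T2}, and the function $1/(1+e^x)$ is convex for $x\geq 0$. Hence
\begin{equation}\label{twobounds}
T(f)\geq\sum_{k=1}^n\frac{1}{1+\theta_k}\qquad\text{and}\qquad T(f)\geq\frac{n}{1+\mu^{1/n}}.
\end{equation}
Teissier \cite{T3} conjectured that $\alpha(f)\geq\sum_k1/(1+\theta_k)$. This was proved by Dirks and Musta\c{t}\u{a} \cite{DM}, after work of Loeser \cite{Lo} and of Elduque and Musta\c{t}\u{a} \cite{EM}. The bound $\lct(f)\geq\min\{1,n/(1+\mu^{1/n})\}$ is the characteristic zero form of a conjecture of Svoray \cite{Sv}, who treated plane curves and semi-quasihomogeneous functions. The two right-hand sides in (\ref{twobounds}) are also lower bounds for $\lct(\m J(f))$, by results of Kim \cite{Kim} and Musta\c{t}\u{a} \cite{Mu}, respectively. As far as we know, the only available lower bound for $\alpha(f)$ involving all the ratios $\mu^{(k-1)}/\mu^{(k)}$ is $\alpha(f)\geq\frac12\DP(J(f))$, which follows from \cite{CM} and (\ref{dp}). It loses a factor close to $2$ when the multiplicity is large.

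Our main result is Theorem \ref{main}. It states that every isolated hypersurface singularity satisfies
\begin{equation}\label{mainintro}
\lct(f)\geq\min\Big\{T(f),\frac{1}{n+1}\Big\},
\end{equation}
and that, when $\lct(f)<1/(n+1)$, the equality $\lct(f)=T(f)$ characterizes the functions that we call {\it triangular} (Definition \ref{triang}). These are the functions that are semi-quasihomogeneous on every member of a flag. Thus both (\ref{conj}) and its equality case are settled for all $f$ of multiplicity greater than $n(n+1)$, with no non-degeneracy hypothesis (Corollary \ref{large}). In arbitrary multiplicity we prove (\ref{conj}) for convenient Newton non-degenerate functions and for plane curves (Corollary \ref{newton}), and we show that $\lct(\m J(f))\geq T(f)$ for every $f$ (Proposition \ref{beta}). We have not been able to prove (\ref{conj}) in full generality and we leave it as a conjecture.

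To prove (\ref{mainintro}) we take a valuation computing $\lct(f)$ and measure by a number $\Delta\geq 0$ how far it is from being monomial. When $\Delta>0$, the partial derivatives of $f$ may have smaller values than in the monomial case, and this weakens the resulting estimates for $\mu^{(k)}$. On the other hand, inequality (\ref{dp}) for the valuation ideals then improves by a term proportional to $\Delta$. In Section \ref{jump} we obtain this improvement from a version of (\ref{dp}) for the jumping numbers of coordinate functions. In Section \ref{sect} we show that the gain outweighs the loss. The idea of replacing a singularity by the ideals of a valuation computing its threshold is also central in \cite{Baily}.

\section{Initial ideals and jumping numbers}\label{jump}

By a {\it divisorial valuation} we mean a valuation $v=q\ord_E$ of $\O_n$, where $q\in\Q_{>0}$ and $E$ is a prime divisor lying over the origin on a smooth modification $Y\to(\C^n,0)$. Its {\it log discrepancy} is $A(v)=q(1+\ord_EK_{Y/\C^n})$. If $I$ is a proper ideal of finite colength and $g\in\O_n$, $g\neq 0$, then the {\it jumping number of $g$} is
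\begin{equation}\label{lctg}
\lct^g(I)=\min_v\frac{v(g)+A(v)}{v(I)}.
\end{equation}
The minimum is taken over all divisorial valuations, and it is attained on any log resolution of $I$. We have $\lct^1(I)=\lct(I)$, and $g$ belongs to the multiplier ideal $\J(I^t)$ if and only if $t<\lct^g(I)$. We refer to \cite[Chapter 9]{L} for these facts.

Let us fix coordinates $x_1,\dots,x_n$ and put $H_k=\{x_{k+1}=\cdots=x_n=0\}$. We order the monomials by declaring that $x^a>x^b$ when the last non-zero entry of $a-b$ is negative. Up to reversing the variables, this is the local ordering used in \cite{BA}. The largest monomial occurring in $g\neq 0$ is denoted by $\ini(g)$, and $\ini(Q)$ is the ideal generated by the monomials $\ini(g)$ with $g\in Q$.

We will need two properties of initial ideals. The first is a form of \cite[Lemma 3]{BA}. The second is a standard consequence of the restriction theorem.

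\begin{lem}\label{initial}
Let $Q$ be a proper ideal of $\O_n$ of finite colength.
\begin{enumerate}
\item[(a)] The number of monomials in $x_1,\dots,x_k$ outside $\ini(Q)$ is at most the colength of $Q\vert_{H_k}$, for all $k=1,\dots,n$.
\item[(b)] $\J(\ini(Q)^t)\subseteq\ini(\J(Q^t))$, for all $t>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Every monomial in $x_1,\dots,x_k$ is larger than every monomial involving one of the other variables. Hence $\ini(g)=\ini(g\vert_{H_k})$ whenever $g\vert_{H_k}\neq 0$. It follows that the monomials in question are linearly independent modulo $Q\vert_{H_k}$.

(b) Let $Q'=\J(Q^t)$ and let us choose $M\geq 2$ with $\m^M\subseteq Q\cap Q'$. We may regard $Q$ and $Q'$ as ideals of $\C[x]$. Let $\omega=(1,M,\dots,M^{n-1})$. For monomials of degree less than $M$ we have $x^a>x^b$ if and only if $\omega\cdot a<\omega\cdot b$. Let $u$ be a new variable and let us write $u^\omega x=(u^{\omega_1}x_1,\dots,u^{\omega_n}x_n)$. For an ideal $P\supseteq\m^M$ we define
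$$
\widetilde P=\big\{G\in\C[x,u]:\ G(u^{-\omega}x,u)\in P\,\C[x,u,u^{-1}]\big\}.
$$
This ideal contains $\m^M$ and is saturated with respect to $u$. It is homogeneous for the grading $\deg x_i=\omega_i$, $\deg u=-1$. Modulo $\m^M$, its homogeneous elements are the polynomials of the form $u^{-d}g(u^\omega x)$, where $g\in P$ has degree less than $M$. Setting $u=0$ in such a polynomial gives a scalar multiple of $\ini(g)$, which is non-zero for the largest admissible $d$. Therefore $\widetilde P\vert_{u=0}=\ini(P)$.

On the open set $u\neq 0$, the ideal $\widetilde P$ is the pull-back of $P$ by the smooth map $(x,u)\mapsto u^\omega x$. Hence $\J(\widetilde Q^{\,t})$ and $\widetilde{Q'}$ agree on that set, and so $\J(\widetilde Q^{\,t})\subseteq\widetilde{Q'}$, because $\widetilde{Q'}$ is saturated. The restriction theorem \cite[Example 9.5.4]{L} now gives
$$
\J(\ini(Q)^t)=\J\big((\widetilde Q\vert_{u=0})^t\big)\subseteq\J(\widetilde Q^{\,t})\vert_{u=0}\subseteq\widetilde{Q'}\vert_{u=0}=\ini(Q').
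$$
\end{proof}

Let $\e_1,\dots,\e_n$ be the canonical basis of $\R^n$ and let $\one=(1,\dots,1)$. We identify $\R^k$ with the span of $\e_1,\dots,\e_k$.

\begin{prop}\label{convex}
Let $s_1\geq\cdots\geq s_n>0$ and $\varepsilon\geq 0$. Let $\phi:\R^n_{\geq 0}\to\R_{\geq 0}$ be continuous, concave and positively homogeneous of degree one. Suppose that
$$
s_1\cdots s_k\int_{\R^k_{\geq 0}}\exp(-\phi)\leq \exp(\varepsilon),\qquad k=1,\dots,n.
$$
Then
$$
\sum_{l=1}^n\phi(\one+\e_l)\geq (n+1)(s_1+\cdots+s_n-\varepsilon s_1).
$$
\end{prop}

\begin{proof}
Let $Z=(Z_1,\dots,Z_n)$ be a vector of independent exponential random variables of mean $1$, and let $Z^{(k)}=(Z_1/s_1,\dots,Z_k/s_k,0,\dots,0)$. A change of variables and Jensen's inequality give
$$
s_1\cdots s_k\int_{\R^k_{\geq 0}}\exp(-\phi)=\E\exp\big(Z_1+\cdots+Z_k-\phi(Z^{(k)})\big)\geq\exp\big(k-\E\,\phi(Z^{(k)})\big).
$$
Hence $\E\,\phi(Z^{(k)})\geq k-\varepsilon$. Setting $s_{n+1}=0$, we have $Z=\sum_k(s_k-s_{k+1})Z^{(k)}$. Since $\phi$ is superadditive, we obtain
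\begin{equation}\label{mean}
\E\,\phi(Z)\geq\sum_{k=1}^n(s_k-s_{k+1})(k-\varepsilon)=s_1+\cdots+s_n-\varepsilon s_1.
\end{equation}
On the other hand $\E(Z_lZ)=\one+\e_l$, so Jensen's inequality gives $\phi(\one+\e_l)\geq\E(Z_l\phi(Z))$. Adding over $l$, we find that
$$
\sum_{l=1}^n\phi(\one+\e_l)\geq\E\big((Z_1+\cdots+Z_n)\phi(Z)\big)=(n+1)\,\E\,\phi(Z).
$$
The last equality follows by integrating first along rays, because $\phi$ is homogeneous and $\int_0^\infty r^{n+1}e^{-r}dr=(n+1)\int_0^\infty r^ne^{-r}dr$. Together with (\ref{mean}), this proves the result.
\end{proof}

For the ideal $I=\langle x_1^{a_1},\dots,x_n^{a_n}\rangle$ we have $\lct^{x_l}(I)=\DP(I)+1/a_l$, so the next result is sharp. Its proof follows the method of \cite{dFEM}, \cite{DP} and \cite{BA} of passing to monomial ideals.

\begin{thm}\label{coords}
Let $I$ be a proper ideal of $\O_n$ of finite colength. Then there is a coordinate system $y_1,\dots,y_n$ of $(\C^n,0)$ such that
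$$
\sum_{l=1}^n\lct^{y_l}(I)\geq (n+1)\DP(I).
$$
\end{thm}

\begin{proof}
After a generic linear change of coordinates we have $e_k(I)=e(I\vert_{H_k})$ for all $k$. The numbers $s_k=e_{k-1}(I)/e_k(I)$ form a non-increasing sequence, by \cite[Theorem 17.7.2]{HS}, and $s_1\cdots s_k=1/e_k(I)$.

Let us fix $\varepsilon>0$. For a positive integer $N$, let $K=\ini(I^N)$, let $\Gamma_+(K)$ be its Newton polyhedron, and let
$$
\phi(a)=N\sup\{t>0: a\in t\,\Gamma_+(K)\},\qquad a\in\R^n_{\geq 0},
$$
with $\phi(0)=0$. Since $K$ has finite colength, $\phi$ is the minimum of finitely many linear forms with positive coefficients. The set $\{a\in\R^k_{\geq 0}:\phi(a)<N\}$ is covered by the cubes $b+[0,1)^k$, where $b\in\Z^k_{\geq 0}$ and $x^b\notin K$. By homogeneity and Lemma \ref{initial}(a),
$$
\int_{\R^k_{\geq 0}}\exp(-\phi)=\frac{k!}{N^k}\vol\{a\in\R^k_{\geq 0}:\phi(a)<N\}\leq\frac{k!}{N^k}\dim_\C\frac{\O_k}{(I\vert_{H_k})^N}.
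$$
The right-hand side tends to $e_k(I)$ as $N\to\infty$. So we may fix $N$ such that $\phi$ satisfies the hypothesis of Proposition \ref{convex}.

By Howald's theorem \cite{Howald}, a monomial $x^b$ lies in $\J(K^t)$ if and only if $b+\one$ is an interior point of $t\,\Gamma_+(K)$. Hence, if $0<t_l<\phi(\one+\e_l)$, then Lemma \ref{initial}(b) gives
$$
x_l\in\J(K^{t_l/N})\subseteq\ini\big(\J(I^{t_l})\big).
$$
Let us choose $y_l\in\J(I^{t_l})$ with $\ini(y_l)=x_l$. Then $y_l$ contains the monomial $x_l$ and none of $1,x_1,\dots,x_{l-1}$. Thus $y_1,\dots,y_n$ is a coordinate system, and $\lct^{y_l}(I)>t_l$ for all $l$.

By Proposition \ref{convex}, and since $\varepsilon$ is arbitrary, the supremum of $\sum_l\lct^{y_l}(I)$ over all coordinate systems is at least $(n+1)\DP(I)$. These sums are rational numbers with bounded denominators, because (\ref{lctg}) can be computed on a single log resolution of $I$. Therefore one of them is at least $(n+1)\DP(I)$.
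\end{proof}

\section{Sectional Milnor numbers and triangular functions}\label{sect}

From now on $f\in\m^2$ has an isolated singularity. We set
$$
p_k=\log\frac{\mu^{(k)}}{\mu^{(k-1)}},\qquad\psi(x)=\frac{1}{1+e^x},
$$
so that $T(f)=\sum_k\psi(p_k)$. Since $\mu^{(1)}=\ord(f)-1$ and $\mu^{(k)}=e_k(J(f))$, we have $0\leq p_1\leq\cdots\leq p_n$.

Given coordinates $x_1,\dots,x_n$ and weights $w\in\R^n_{\geq 0}$, we denote by $w(g)$ the least value of $w\cdot a$ over the monomials $x^a$ occurring in $g$. If $w(g)\geq 1$, then $g_w$ denotes the sum of the terms of $g$ of weighted degree $1$. We will use the following known result (see also \cite[\S 12]{AGV1}).

\begin{thm}\label{FT}\cite{FT}
Let $w_1,\dots,w_k\in(0,1)$ be rational numbers and let $g\in\O_k$ have an isolated singularity, with $w(g)\geq 1$. Then the Milnor number of $g$ is at least $\prod_l(1/w_l-1)$. Equality holds if and only if $g_w$ has an isolated singularity.
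\end{thm}

The inequality extends to real weights, by approximating them from above.

\begin{defn}\label{triang}
We say that $f$ is {\it triangular}, with rational weights $\frac12\geq w_1\geq\cdots\geq w_n>0$, if there is a coordinate system in which $w(f)\geq 1$ and $f_w\vert_{H_k}$ has an isolated singularity for every $k=1,\dots,n$.
\end{defn}

For instance, $x_1^{a_1}+\cdots+x_n^{a_n}$ and $x_1^3+x_1x_2^3$ are triangular, and they remain so after adding terms of higher weighted degree.

\begin{lem}\label{flags}
Let $1>w_1\geq\cdots\geq w_n>0$ be real weights such that $w(f)\geq 1$. Then
\begin{equation}\label{muw}
\mu^{(k)}\geq\prod_{l=1}^k\Big(\frac1{w_l}-1\Big),\qquad k=1,\dots,n.
\end{equation}
Equality holds for all $k$ if and only if $f$ is triangular with weights $w$.
\end{lem}

\begin{proof}
A generic linear subspace $L$ of dimension $k$ is given by equations
\begin{equation}\label{graph}
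x_i=\sum_{l=1}^kc_{il}x_l,\qquad i=k+1,\dots,n.
\end{equation}
As $w_l\geq w_i$ for $l\leq k<i$, the function $f\vert_L$ has order at least $1$ with respect to $(w_1,\dots,w_k)$. So (\ref{muw}) follows from Theorem \ref{FT}.

Suppose that equality holds for all $k$. Then $w_k=\psi(p_k)$, so the weights are rational and at most $\frac12$. The part of $f\vert_L$ of weighted degree $1$ is $f_w\vert_{L_0}$, where $L_0$ is obtained from (\ref{graph}) by deleting the terms with $w_l>w_i$. It has an isolated singularity, by Theorem \ref{FT}. Let $G$ be the group of linear automorphisms of $\C^n$ that preserve the weights, and let $G_k$ be the set of $\gamma\in G$ such that $f_w\vert_{\gamma(H_k)}$ has an isolated singularity. The set $G_k$ is Zariski open. It is not empty, because $L_0=\gamma(H_k)$ for some $\gamma\in G$. Since $G$ is irreducible, the sets $G_1,\dots,G_n$ have a common element, and so $f$ is triangular.

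Conversely, if $f$ is triangular with weights $w$, then in the coordinates of Definition \ref{triang} the Milnor number of $f\vert_{H_k}$ is the right-hand side of (\ref{muw}). It is at least $\mu^{(k)}$, by semicontinuity.
\end{proof}

The minimal exponent of a semi-quasihomogeneous function is the sum of its weights \cite[\S 13]{AGV2}. Hence Lemma \ref{flags} shows that
\begin{equation}\label{triangeq}
\alpha(f)=w_1+\cdots+w_n=T(f)\qquad\text{if $f$ is triangular with weights $w$.}
\end{equation}

The next result compares $T(f)$ with the Newton polyhedron of $f$. It is the analogue for functions of the characterization of diagonal ideals in \cite{BA}. Since $\psi$ is not convex on the negative half-line, weights larger than $\frac12$ require some care.

\begin{thm}\label{weights}
Let $w\in\R^n_{\geq 0}$ be such that $w(f)\geq 1$ in some coordinate system. Then
$$
T(f)\leq w_1+\cdots+w_n.
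$$
If $f\in\m^3$, then equality holds if and only if $f$ is triangular with weights $w$, up to their order.
\end{thm}

\begin{proof}
Replacing a weight larger than $1$ by $1$ preserves the hypothesis and decreases the sum. So we may assume that $1\geq w_1\geq\cdots\geq w_n$. Let us write $w_l=\psi(z_l)$, with $-\infty\leq z_1\leq\cdots\leq z_n\leq+\infty$. For $\xi>0$, let $z_l(\xi)$ be the point of $[-\xi,\xi]$ nearest to $z_l$, and let $w'_l=\psi(z_l(\xi))$. Thus $w'_l$ is the point of $[\psi(\xi),1-\psi(\xi)]$ nearest to $w_l$.

We claim that $w'(f)\geq 1$. Suppose that a monomial of $f$ involves a variable whose weight has decreased. That variable now has weight $1-\psi(\xi)$. Since $f\in\m^2$, the monomial has a further factor, of weight at least $\psi(\xi)$. The weighted degrees of the other monomials have not decreased. This proves the claim.

By Lemma \ref{flags} we obtain $\log\mu^{(k)}\geq z_1(\xi)+\cdots+z_k(\xi)$ for all $k$. Taking for $k$ the number of indices $l$ with $p_l<\xi$, and writing $x_+=\max\{x,0\}$, we get
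\begin{equation}\label{layer}
\sum_{l=1}^n(\xi-p_l)_+=k\xi-\log\mu^{(k)}\leq\sum_{l=1}^n\big(\xi-z_l(\xi)\big).
\end{equation}
We integrate (\ref{layer}) over $(0,\infty)$ against the positive function $\psi''(\xi)$. For $x\geq 0$ we have $\int_0^\infty(\xi-x)_+\psi''(\xi)\,d\xi=\psi(x)$, so the left-hand side gives $T(f)$. If $z_l\geq 0$, then $\xi-z_l(\xi)=(\xi-z_l)_+$, whose integral is $w_l$. If $z_l<0$, then $\xi-z_l(\xi)=2\xi-(\xi-\vert z_l\vert)_+$, whose integral is $1-\psi(\vert z_l\vert)=w_l$. This proves the inequality.

If equality holds, then (\ref{layer}) is an equality for all $\xi>0$, by continuity. If moreover $f\in\m^3$, then $p_1\geq\log 2$, so both sides of (\ref{layer}) vanish at $\xi=\log 2$. Hence $z_l\geq\log 2$ for all $l$, and $\sum_l(\xi-p_l)_+=\sum_l(\xi-z_l)_+$ for all $\xi>0$. This forces $z_l=p_l$ for all $l$, and then $f$ is triangular by Lemma \ref{flags}. The converse is (\ref{triangeq}).
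\end{proof}

\begin{cor}\label{newton}
The inequality $\alpha(f)\geq T(f)$ holds if $f$ is convenient and Newton non-degenerate, and also if $n=2$.
\end{cor}

\begin{proof}
In the first case $\alpha(f)=1/t$, where $t$ is the least number such that $t\one$ lies in the Newton polyhedron of $f$ (see \cite{EL} and \cite{Saito}). A supporting hyperplane at $t\one$ provides $w\in\R^n_{\geq 0}$ with $w(f)\geq 1$ and $\sum_lw_l=1/t$. In the second case, by a theorem of Varchenko (see \cite[Theorem 6.40]{KSC}), $\lct(f)$ is the infimum of $w_1+w_2$ over all coordinate systems and all weights with $w(f)\geq 1$. In both cases Theorem \ref{weights} applies.
\end{proof}

For $n\geq 3$ the threshold need not be computed by weights in any coordinate system (see Example \ref{quadric}). We therefore prepare three lemmas that allow us to work with an arbitrary divisorial valuation. The first two are classical.

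\begin{lem}\label{major}
Let $F$ be a convex, non-decreasing and differentiable function on an interval containing $a_1\geq\cdots\geq a_n$ and $b_1,\dots,b_n$. If $\sum_{l\leq k}a_l\leq\sum_{l\leq k}b_l$ for all $k$, then $\sum_{l\leq k}F(a_l)\leq\sum_{l\leq k}F(b_l)$ for all $k$.
\end{lem}

\begin{proof}
We have $\sum_{l\leq k}(F(b_l)-F(a_l))\geq\sum_{l\leq k}F'(a_l)(b_l-a_l)$. The last sum is non-negative by Abel summation, since $F'(a_1)\geq\cdots\geq F'(a_k)\geq 0$.
\end{proof}

Let us define $\Psi(\rho)=\rho/(1+\rho)$ for $0<\rho\leq 1$ and $\Psi(\rho)=\frac12+\frac14\log\rho$ for $\rho\geq 1$. The function $\Psi(e^x)$ is convex, increasing and differentiable on $\R$. Applying Lemma \ref{major} to it, with $a_l=-p_l$, we obtain for positive numbers $\rho_1,\dots,\rho_n$ the implication
\begin{equation}\label{toT}
\mu^{(k)}\geq\frac{1}{\rho_1\cdots\rho_k}\ \text{ for all $k$}\quad\Longrightarrow\quad T(f)\leq\sum_{l=1}^n\Psi(\rho_l).
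\end{equation}

\begin{lem}\label{jac}
Let $v$ be a divisorial valuation, let $x_1,\dots,x_n$ be a coordinate system and let $\Delta=A(v)-\sum_iv(x_i)$. Then $\Delta\geq 0$ and
$$
v\Big(\frac{\partial g}{\partial x_l}\Big)\geq v(g)-v(x_l)-\Delta
$$
for all non-zero $g\in\O_n$ and all $l=1,\dots,n$.
\end{lem}

\begin{proof}
We may assume that $v=\ord_E$. For non-zero $g_1,\dots,g_n\in\O_n$, the form $\frac{dg_1}{g_1}\wedge\cdots\wedge\frac{dg_n}{g_n}$ has at most a simple pole along $E$. The form $dx_1\wedge\cdots\wedge dx_n$ vanishes along $E$ to order $A(v)-1$. Hence
$$
v\big(\det(\partial g_i/\partial x_j)\big)+A(v)\geq v(g_1)+\cdots+v(g_n).
$$
We apply this to $x_1,\dots,x_n$, and then to the same functions with $x_l$ replaced by $g$.
\end{proof}

\begin{lem}\label{sections}
Let $v$ be a divisorial valuation and let $x_1,\dots,x_n$ be a coordinate system. Let $0<\tau_1\leq\cdots\leq\tau_n$ be rational numbers with $v(\partial f/\partial x_l)\geq\tau_l$. Let $N$ be a positive integer such that all $N/\tau_l$ and all $N/v(x_l)$ are integers, and put
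$$
I=\{g\in\O_n:v(g)\geq N\},\qquad\sigma_k=N\,\frac{e_{k-1}(I)}{e_k(I)}.
$$
Then, for all $k=1,\dots,n$,
$$
\prod_{l=1}^k\sigma_l\geq\prod_{l=1}^kv(x_l)\qquad\text{and}\qquad\mu^{(k)}\geq\prod_{l=1}^k\frac{\tau_l}{\sigma_l}.
$$
\end{lem}

\begin{proof}
The ideal $I$ contains the powers $x_l^{N/v(x_l)}$, so it has finite colength. Let $L$ be a generic subspace as in (\ref{graph}), with coordinates $x_1,\dots,x_k$. Then $e(I\vert_L)=e_k(I)=N^k/(\sigma_1\cdots\sigma_k)$. The same powers show that $e(I\vert_L)\leq\prod_{l\leq k}N/v(x_l)$, which is the first inequality.

The partial derivatives of $f\vert_L$ are the restrictions to $L$ of
$$
h_l=\frac{\partial f}{\partial x_l}+\sum_{i>k}c_{il}\frac{\partial f}{\partial x_i},\qquad l=1,\dots,k.
$$
As the $\tau_i$ are non-decreasing, we have $v(h_l)\geq\tau_l$, and so $h_l^{N/\tau_l}\in I$. The functions $h_l\vert_L$ form a system of parameters of multiplicity $\mu^{(k)}$. Therefore $e(I\vert_L)\leq\mu^{(k)}\prod_{l\leq k}N/\tau_l$, which is the second inequality.
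\end{proof}

\begin{thm}\label{main}
Let $f\in\m^2$ have an isolated singularity. Then
$$
\lct(f)\geq\min\Big\{\sum_{k=1}^n\frac{\mu^{(k-1)}}{\mu^{(k-1)}+\mu^{(k)}},\ \frac1{n+1}\Big\}.
$$
If $\lct(f)<\frac1{n+1}$, then the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $f$ is triangular.
\item[(b)] $\lct(f)=T(f)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $c=\lct(f)$. We may assume that $c<\frac1{n+1}$. Since $c<1$ and the singularity is isolated, $c$ is computed by a divisor lying over the origin. So there is a divisorial valuation $v$ with $v(f)=1$ and $A(v)=c$.

The sums $\sum_lv(x_l)$, taken over all coordinate systems, form a discrete set, and they are bounded by $c$, by Lemma \ref{jac}. Let us choose coordinates for which this sum is maximal, ordered so that the numbers $w_l=v(x_l)$ are non-increasing. We put
$$
\Delta=c-(w_1+\cdots+w_n),\qquad\tau_l=1-\Delta-w_l.
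$$
Then $0\leq\Delta<c$ and $0<\tau_1\leq\cdots\leq\tau_n$. Moreover $v(\partial f/\partial x_l)\geq\tau_l$, by Lemma \ref{jac}. Let $N$, $I$ and $\sigma_1,\dots,\sigma_n$ be as in Lemma \ref{sections}.

Let $y_1,\dots,y_n$ be the coordinates given by Theorem \ref{coords} for the ideal $I$. By (\ref{lctg}) and the maximality of $\sum_lw_l$, we have
$$
(n+1)\sum_{l=1}^n\sigma_l=(n+1)N\DP(I)\leq N\sum_{l=1}^n\lct^{y_l}(I)\leq\sum_{l=1}^n\big(v(y_l)+c\big)\leq (n+1)c-\Delta.
$$
That is,
\begin{equation}\label{gain}
\sigma_1+\cdots+\sigma_n\leq c-\frac{\Delta}{n+1}.
\end{equation}
In particular $2\sigma_l+\Delta<3c<1$ for all $l$.

By Lemma \ref{sections} we have $\sum_{l\leq k}\log w_l\leq\sum_{l\leq k}\log\sigma_l$ for all $k$. The function $-\log(1-\Delta-e^x)$ is convex and increasing for $e^x<1-\Delta$. Hence Lemma \ref{major} gives $\prod_{l\leq k}\tau_l\geq\prod_{l\leq k}(1-\Delta-\sigma_l)$. The second inequality of Lemma \ref{sections} then yields
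$$
\mu^{(k)}\geq\prod_{l=1}^k\frac{1-\Delta-\sigma_l}{\sigma_l},\qquad k=1,\dots,n.
$$
We apply (\ref{toT}) with $\rho_l=\sigma_l/(1-\Delta-\sigma_l)$. Since $\rho_l<1$, we have $\Psi(\rho_l)=\sigma_l/(1-\Delta)$. Using (\ref{gain}) we conclude that
\begin{equation}\label{final}
T(f)\leq\frac{\sigma_1+\cdots+\sigma_n}{1-\Delta}\leq c-\frac{\Delta}{1-\Delta}\Big(\frac1{n+1}-c\Big)\leq c.
\end{equation}
This proves the inequality of the theorem.

The implication (a)$\Rightarrow$(b) follows from (\ref{triangeq}). Let us suppose that (b) holds. Then $\Delta=0$, by (\ref{final}). We claim that $v(g)=w(g)$ for all $g\in\O_n$. Clearly $v(g)\geq w(g)$. Suppose that $v(g)>w(g)$ for some non-zero weighted homogeneous polynomial $g$, and let us take such a $g$ of least weighted degree. It is not constant, so $\partial g/\partial x_l\neq 0$ for some $l$. By Lemma \ref{jac},
$$
v(\partial g/\partial x_l)\geq v(g)-w_l>w(g)-w_l=w(\partial g/\partial x_l),
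$$
which contradicts the choice of $g$. Thus $v$ and $w$ agree on weighted homogeneous polynomials. An arbitrary non-zero $g$ is the sum of such a polynomial, of degree $w(g)$, and a function of larger weighted order. This proves the claim.

Hence $w(f)=1$ and $T(f)=c=w_1+\cdots+w_n$. Moreover $1/\ord(f)\leq T(f)<\frac13$, so $f\in\m^3$. By Theorem \ref{weights}, $f$ is triangular.
\end{proof}

\begin{cor}\label{large}
Suppose that $\ord(f)>n(n+1)$, or more generally that $T(f)<\frac1{n+1}$. Then $\alpha(f)\geq T(f)$, and equality holds if and only if $f$ is triangular.
\end{cor}

\begin{proof}
We have $T(f)\leq n\psi(p_1)=n/\ord(f)$, so the first hypothesis implies the second. Theorem \ref{main} gives $\alpha(f)\geq\lct(f)\geq T(f)$. If $\alpha(f)=T(f)$, then $\lct(f)=T(f)<\frac1{n+1}$ and $f$ is triangular. The converse is (\ref{triangeq}).
\end{proof}

If we replace $\alpha(f)$ by $\lct(\m J(f))$, then no restriction is needed. By (\ref{twobounds}), the following result improves both of the bounds of Kim \cite{Kim} and Musta\c{t}\u{a} \cite{Mu} recalled in the introduction.

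\begin{prop}\label{beta}
For every $f\in\m^2$ with an isolated singularity we have $\lct(\m J(f))\geq T(f)$.
\end{prop}

\begin{proof}
Let $v$ be a divisorial valuation with $v(\m J(f))=1$ and $A(v)=\lct(\m J(f))$, and let $\varepsilon=v(\m)$. Then $\varepsilon\leq\frac12$, because $J(f)\subseteq\m$. We apply Lemma \ref{sections} with $\tau_l=1-\varepsilon$ for all $l$. Since $\m^{N/\varepsilon}\subseteq I$, the monotonicity of mixed multiplicities gives $e_l(I)\leq(N/\varepsilon)e_{l-1}(I)$, that is, $\sigma_l\geq\varepsilon$.

Let $\rho_l=\sigma_l/(1-\varepsilon)$. If $\rho_l\leq 1$, then $\Psi(\rho_l)=\sigma_l/(1-\varepsilon+\sigma_l)\leq\sigma_l$. If $\rho_l>1$, then $\sigma_l>\frac12$ and $\Psi(\rho_l)\leq\frac12+\frac14\log(2\sigma_l)\leq\sigma_l$. By (\ref{toT}) and (\ref{dp}) we obtain
$$
T(f)\leq\sigma_1+\cdots+\sigma_n=N\DP(I)\leq N\lct(I)\leq A(v).
$$
\end{proof}

\begin{rem}
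(i) The constant $\frac1{n+1}$ in Theorem \ref{main} arises from comparing the gain $\Delta/(n+1)$ in (\ref{gain}) with the factor $1/(1-\Delta)$ lost in (\ref{final}). We have no reason to think that it is more than a limitation of the method.

(ii) Theorem \ref{main} also gives information about non-isolated singularities. Let $g\in\m^2$ have a singular locus of codimension at least $k\geq 2$. Its restriction to a generic subspace $L$ of dimension $k$ has an isolated singularity, and so $\lct(g)\geq\lct(g\vert_L)\geq\min\{T(g\vert_L),\frac1{k+1}\}$.
\end{rem}

\begin{ex}
Let $f=x^d+x^2y^{d-2}+y^{d^2}$, where $d\geq 4$. This function is Newton non-degenerate, with $\lct(f)=2/d$, $\mu^{(1)}=d-1$ and $\mu^{(2)}=(d-1)(2d-1)$. Hence $T(f)=3/(2d)$. The gradient of $f$ has order $d^2-1$ along the line $x=0$, so Teissier's bound is at most $1/d+1/d^2$. The bound $2/(1+\mu^{1/2})$ is asymptotic to $\sqrt2/d$. Thus, for large $d$, the number $T(f)$ exceeds both right-hand sides of (\ref{twobounds}) by a constant factor.
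\end{ex}

\begin{ex}\label{quadric}
Let $n\geq 3$, let $q=x_1^2+\cdots+x_n^2$ and let $f=q^a+h$, where $h$ is a general form of degree $b>2a$. By Bertini's theorem $f$ has an isolated singularity. On the blow-up of the origin, let us consider the monomial valuation with weight $1/b$ along the exceptional divisor and weight $1/a-2/b$ along the strict transform of $q=0$. It shows that $\lct(f)\leq 1/a+(n-2)/b$, which is less than $n/(2a)$.

In any coordinate system, the lowest degree form of $f$ is the $a$-th power of a non-degenerate quadratic form. A non-zero term of the determinant of that quadratic form shows that it has a monomial of weighted degree at most $\frac2n\sum_lw_l$, for any weights $w$. So $w(f)\geq 1$ implies $\sum_lw_l\geq n/(2a)$. Therefore no weights compute $\lct(f)$, and Theorem \ref{weights} does not give $\lct(f)\geq T(f)$. If $a\geq n+2$ and $b$ is large, then Theorem \ref{main} does give this inequality, and shows that it is strict.
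\end{ex}

\end{document}
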